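\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{\normalfont{\textit{Remark}}}
\numberwithin{equation}{section}

\begin{document}
\title[Surfaces with pointwise constant holomorphic sectional curvature]
{A short proof of the classification of compact Hermitian surfaces with pointwise constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
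Chen-Nie proved that if a canonical connection $D^t_s$ of a compact non-K\"ahler Hermitian surface has pointwise constant holomorphic sectional curvature, then the surface is an isosceles Hopf surface, the metric is admissible and $(1-t+ts)^2+s^2=4$. We give a short proof which does not use the classification of compact self-dual Hermitian surfaces. It combines one Chern-Weil identity and one Bochner formula with the standard inequalities for the Chern numbers of a surface.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the holomorphic sectional curvature of the canonical connections of a compact Hermitian surface $(M,g)$. Let $\na^c$ and $\na^{LC}$ be the Chern and Levi-Civita connections, and let $\na^l$ be the projection of $\na^{LC}$ to $T^{1,0}M$. The connections of Gauduchon \cite{G2} and their two-parameter extension by Zhao-Zheng \cite{ZZ} are
$$\na^t=t\na^c+(1-t)\na^l,\qquad D^t_s=(1-s)\na^t+s\na^{LC},\qquad (t,s)\in\mathbb R^2.$$

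Extending work of Balas-Gauduchon \cite{BG}, Apostolov-Davidov-Mu\v{s}karov \cite{ADM} showed in 1996 that $g$ is K\"ahler if $\na^c$ or $\na^{LC}$ has pointwise constant holomorphic sectional curvature. For the Strominger connection $\na^{-1}$ there are non-K\"ahler examples, and Chen-Zheng \cite{CZ} determined all of them. These results are contained in the main theorem of \cite{CN}.

\begin{thm}[Chen-Nie]\label{main}
Suppose that the connection $D^t_s$ of a compact Hermitian surface $(M,g)$ has pointwise constant holomorphic sectional curvature. If $g$ is not K\"ahler, then $(1-t+ts)^2+s^2=4$ and $(M,g)$ is an isosceles Hopf surface with an admissible metric.
\end{thm}

The terminology is recalled in section 5. For the Gauduchon connections $\na^t=D^t_0$, the exceptional parameters are $t=-1$ and $t=3$.

The proof in \cite{CN} shows that $g$ is self-dual and quotes the classification of compact self-dual Hermitian surfaces from \cite{ADM}. It then computes the conformal variation of the curvature tensor of $D^t_s$ and goes through the three families on the list. Recently Chen-Li \cite{CL}, following Huang-Wan \cite{HW} and Chen-Zheng \cite{CZ2}, obtained the same conclusion in all dimensions for locally conformally K\"ahler metrics. That approach rests on the uniformization of compact Bochner-flat manifolds.

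We prove Theorem \ref{main} without any classification of self-dual, conformally flat or Bochner-flat metrics. Besides Gauduchon's theorem on conformal classes \cite{G1} and K\"ahler Hodge theory, the only global result we quote is the following classical one, in which no metric appears.

\begin{thm}[Enriques-Kodaira, Bogomolov-Miyaoka-Yau]\label{geo}
The Chern numbers of a compact complex surface satisfy $c_1^2\le\max\{2c_2,3c_2\}$. If the surface is not projective, then $c_1^2\le 0\le c_2$.
\end{thm}

This is read off from \cite[Theorems VI.1.1 and VII.4.1]{BHPV}. Minimal ruled surfaces have $c_1^2=2c_2$, while $\mathbb{CP}^2$ and the surfaces of general type have $c_1^2\le 3c_2$. All of these are projective. The other minimal surfaces have $c_1^2\le0\le c_2$, and blowing up lowers $c_1^2$ and raises $c_2$.

The key step is to compare two facts about a conformally invariant integral $I$. Under the curvature hypothesis, $I=24\pi^2(c_1^2-2c_2)$ (Proposition \ref{cw}). On the other hand, every Hermitian metric on a projective surface which is not conformally K\"ahler has $I>\max\{0,8\pi^2c_1^2\}$ (Proposition \ref{ineq}). By Theorem \ref{geo} these cannot both hold, and the problem reduces to a single equation for a conformal factor, valid for all $(t,s)$. The proof also gives the following sharper form of a corollary in \cite{CN}.

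\begin{cor}\label{cor}
Under the hypothesis of Theorem \ref{main}, if the holomorphic sectional curvature has nonzero integral over $M$, then $g$ is K\"ahler.
\end{cor}

\begin{remk}
Several ideas come from earlier work. The use of Chern numbers to restrict self-dual metrics is classical (see \cite{C}, \cite{ADM}), and the first step of section 6 reproves a part of \cite{ADM}. The integral $I$ is a multiple of $\int|W_+|^2$, so Proposition \ref{ineq} is a Hermitian counterpart of inequalities of Gursky \cite{Gu} and LeBrun \cite{L}. As in \cite{L}, we pair $c_1$ with a nowhere vanishing closed self-dual form. The weight $e^{-au}$ in section 6 is taken from \cite{CZ}, \cite{CN}, and an integration like the one in our second step appears in \cite{CL}.
\end{remk}

In section 2, we reduce the problem to the Chern connection. In section 3, we compute the Chern numbers. In section 4, we prove the lower bound for $I$. In section 5, we characterize admissible metrics. In section 6, we prove Theorem \ref{main} and Corollary \ref{cor}. All surfaces are connected.

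\section{Canonical connections on a surface}
In this section, we fix notation and compare $D^t_s$ with $\na=\na^c$. Let $(M,g)$ be a compact Hermitian surface with fundamental form $\omega$. Functions are integrated against $dV=\omega^2/2$. Components refer to a local unitary frame $e_1,e_2$ with coframe $\vp^1,\vp^2$, and repeated indices are summed. We identify a matrix $A=(A_{i\bar j})$ with the form $\ii A_{i\bar j}\vp^i\wedge\bar\vp^j$, so that
\begin{equation}\label{wedge}
A\wedge A'=(\tr A\,\tr A'-\tr(AA'))\,dV .
\end{equation}
We put $|A|^2=\sum|A_{i\bar j}|^2$, and $\beta\wedge\bar\beta=|\beta|^2dV$ for a $(2,0)$-form $\beta$.

In dimension two there is a unique $(1,0)$-form $\eta$ with $\pa\omega=\eta\wedge\omega$. The torsion of $\na$ is then given on $(1,0)$ vectors by
\begin{equation}\label{tor}
T(X,Y)=\eta(X)Y-\eta(Y)X,\qquad T(X,\bar Y)=0 .
\end{equation}
The Lee form $\theta=\eta+\bar\eta$ satisfies $d\omega=\theta\wedge\omega$. It is exact if and only if $g$ is conformal to a K\"ahler metric.

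Let $R^D(U,V,Z,W)=g(([D_U,D_V]-D_{[U,V]})Z,W)$ be the curvature of $D=D^t_s$. The holomorphic sectional curvature of a unit $(1,0)$ vector $X$ is $H^D(X)=R^D(X,\bar X,X,\bar X)$. For the Chern connection we write $R$ and $H$. The parameters will enter only through
$$a=\tfrac14\big((1-t+ts)^2+s^2\big)\ge0 .$$

\begin{lem}\label{hsc}
$H^D(X)=H(X)-a(|\eta|^2-|\eta(X)|^2)$.
\end{lem}
\begin{proof}
The tensor $L=\na^{LC}-\na$ is given by
$$2g(L_UV,W)=-g(T(U,V),W)+g(T(V,W),U)-g(T(W,U),V).$$
By \eqref{tor}, $L_{e_1}e_1=0$ and $L_{\bar e_1}e_1=-\frac12(\bar\eta_2e_2+\eta_2\bar e_2)$. We obtain $S=D-\na$ from $L$ by multiplying its type-preserving part by $1-t+ts$ and its type-reversing part by $s$. Hence
$$S_{e_1}e_1=0,\qquad S_{\bar e_1}e_1=-\tfrac12\big((1-t+ts)\bar\eta_2e_2+s\eta_2\bar e_2\big).$$
Both vectors pair to zero with $\bar e_1$. Choose the frame with $e_1=X$ and $\na e_i=0$ at the given point. Then the derivatives of $S$ do not contribute to $H^D(X)$, and
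$$H^D(X)-H(X)=g([S_{e_1},S_{\bar e_1}]e_1,\bar e_1)=-|S_{\bar e_1}e_1|^2=-a|\eta_2|^2. $$
\end{proof}

Next, we split $d\eta$ into types. Put
$$\psi=\pa\eta,\qquad P=-\ii\,\bp\eta=Q+F,$$
where the matrix $Q$ is Hermitian and $F$ is skew-Hermitian. Then $d\theta=\psi+\bar\psi+2\ii F$. From $d\theta\wedge\omega=d^2\omega=0$, $\int d\theta\wedge d\theta=0$ and $\bp\omega=\bar\eta\wedge\omega$, we get respectively
\begin{equation}\label{basic}
\tr F=0,\qquad \int|\psi|^2=2\int|F|^2,\qquad \ii\pa\bp\omega=(\tr Q+|\eta|^2)\,dV .
\end{equation}
Let $\rho=(R_{i\bar jk\bar k})=-\ii\pa\bp\log\det g$ be the Chern-Ricci form, and define
$$\trho=\rho+2Q,\qquad \kappa=\tr\trho,\qquad \trho_0=\trho-\frac\kappa2\omega,\qquad I=\int(\kappa^2+3|\psi|^2).$$
Replacing $g$ by $e^fg$ adds $\pa f$ to $\eta$, $\ii\pa\bp f$ to $Q$ and $-2\ii\pa\bp f$ to $\rho$. So the forms $\psi$, $\trho$ and the number $I$ are conformally invariant.

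\section{Chern numbers}
In this section, we draw the consequences of the curvature hypothesis. It is convenient to use the tensor
$$K_{i\bar jk\bar l}=R_{i\bar jk\bar l}+P_{i\bar j}\de_{kl}.$$
In holomorphic coordinates, with the last index raised, it equals $-\pa_{\bar j}(\Gamma^l_{ik}-\eta_i\de^l_k)$, where $\Gamma^l_{ik}$ are the Christoffel symbols of $\na$. In particular, if $\theta=du$, this is the curvature of the K\"ahler metric $e^{-u}g$. In general $K$ is symmetric in $i,k$ by \eqref{tor}. Therefore $\overline{K_{j\bar il\bar k}}=K_{i\bar jk\bar l}-2F_{i\bar j}\de_{kl}$ is symmetric in $j,l$. If $\widehat K$ denotes the symmetrization of $K$ in its barred indices, it follows that
\begin{equation}\label{K}
K_{i\bar jk\bar l}=\widehat K_{i\bar jk\bar l}+F_{i\bar j}\de_{kl}-F_{i\bar l}\de_{kj}.
\end{equation}
Since $(K_{i\bar jk\bar k})=\rho+2P=\trho+2F$, the two contractions of \eqref{K} give
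\begin{equation}\label{contr}
(\widehat K_{i\bar jk\bar k})=\trho+F,\qquad (K_{k\bar ki\bar j})=\trho .
\end{equation}

\begin{prop}\label{cw}
Assume that $H^D$ is a function $c$ on $M$, and put $\la=c+a|\eta|^2-\kappa/3$. Then
\begin{gather}
Q-a\ii\,\eta\wedge\bar\eta=\trho_0-\la\omega,\label{ric}\\
I=24\pi^2(c_1^2-2c_2).\label{sig}
\end{gather}
Moreover, if $\trho=0$ and $F=0$, then $K=0$.
\end{prop}
\begin{proof}
By Lemma \ref{hsc}, $K(X,\bar X,X,\bar X)=|X|^2B_{i\bar j}X^i\bar X^j$ for $B=(c+a|\eta|^2)\omega+P-a\ii\,\eta\wedge\bar\eta$. Comparing coefficients,
\begin{equation}\label{pol}
4\widehat K_{i\bar jk\bar l}=B_{i\bar j}\de_{kl}+B_{k\bar j}\de_{il}+B_{i\bar l}\de_{kj}+B_{k\bar l}\de_{ij}.
\end{equation}
Contraction gives $\trho+F=B+\frac14(\tr B)\omega$, that is, $B=\trho+F-\frac\kappa6\omega$. This is \eqref{ric}. Together with \eqref{K} and \eqref{pol}, it also gives the last assertion.

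Let $\Omega$ be the matrix of forms $\ii R_{i\bar jk\bar l}\vp^i\wedge\bar\vp^j$, so that $\int\tr\Omega^2=4\pi^2(c_1^2-2c_2)$. Adding $P$ to the diagonal entries changes $\tr\Omega^2$ by the $\bp$-exact form $2P\wedge(\rho+P)$. So by \eqref{wedge},
$$4\pi^2(c_1^2-2c_2)=\int\big(K_{i\bar ik\bar l}K_{j\bar jl\bar k}-K_{i\bar jk\bar l}K_{j\bar il\bar k}\big).$$
The first product is $|\trho|^2$. In the second, each factor is symmetric in its unbarred indices, so both may be replaced by $\widehat K$. By \eqref{pol} and \eqref{contr} this product equals $\tr(B(\trho+F))$, whose real part is $|\trho|^2-|F|^2-\kappa^2/6$. Hence $4\pi^2(c_1^2-2c_2)=\int(\kappa^2/6+|F|^2)$, which is $I/6$ by \eqref{basic}.
\end{proof}

\section{Conformal change to a K\"ahler metric}
In this section, we bound $I$ from below. No curvature hypothesis is needed.

\begin{prop}\label{ineq}
Let $g$ be a Hermitian metric on a projective surface $M$. If $g$ is not conformal to a K\"ahler metric, then $I>\max\{0,8\pi^2c_1^2\}$.
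\end{prop}
\begin{proof}
By Gauduchon's theorem \cite{G1}, the conformal class contains a metric with $\pa\bp\omega=0$, and we may assume that $g$ is this metric. Then $\Delta f=\tr(\ii\pa\bp f)$ has integral zero for every $f$, and $\tr\rho=\kappa+2|\eta|^2$ by \eqref{basic}. The $\pa\bp$-lemma gives a $(1,0)$-form $\gamma$ with $\pa\omega=\pa\bp\gamma$. Put
$$\beta=\pa\gamma,\qquad b=|\beta|^2,\qquad V=\int(1+b),\qquad N=\int(\kappa+2|\eta|^2).$$
The real form $\alpha=\omega+\beta+\bar\beta$ is closed, and it is cohomologous to the $(1,1)$-form $\alpha-d(\gamma+\bar\gamma)$. As $\int\alpha^2=2V>0$ and $\int\rho\wedge\alpha=N$, the Hodge index theorem gives
$$8\pi^2c_1^2\,V\le N^2 .$$
So it suffices to prove that $I>0$ and $N^2<IV$.

Define a function $p$ by $p\,dV=-\operatorname{Re}(\ii\psi\wedge\bar\beta)$. Then $|p|\le\sqrt b\,|\psi|$. Since $\bar\eta\wedge\omega=-\pa\bar\beta$, Stokes' theorem gives
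\begin{equation}\label{first}
\int|\eta|^2=-\int\ii\,\eta\wedge\pa\bar\beta=\int p .
\end{equation}
By hypothesis $\eta\not\equiv0$. Hence $b\not\equiv0$, $\psi\not\equiv0$ and $I>0$.

Next, we apply the Bochner formula to $\beta$. The equation $\bp\beta=-\eta\wedge\omega$ reads
$$\na_{\bar1}\beta=\ii\,\eta_2\,\vp^1\wedge\vp^2,\qquad \na_{\bar2}\beta=-\ii\,\eta_1\,\vp^1\wedge\vp^2 .$$
As $\eta(T(e_1,e_2))=0$, we have $\psi(e_1,e_2)=\na_1\eta_2-\na_2\eta_1$. So $\na_j\na_{\bar j}\beta=\ii\psi$, and commuting derivatives gives $\na_{\bar j}\na_j\beta=\ii\psi+(\tr\rho)\beta$. With $x=|\na^{1,0}\beta|$, we obtain
\begin{align*}
\Delta b&=x^2+|\eta|^2+(\kappa+2|\eta|^2)b-2p,\\
|\pa b|^2&\le b(x+|\eta|)^2\le(1+b)(x^2+b|\eta|^2).
\end{align*}
Thus $(1+b)\Delta\log(1+b)\ge(1+b)|\eta|^2+\kappa b-2p$, and therefore
\begin{equation}\label{second}
\int|\eta|^2\le\int\frac{2p-\kappa b}{1+b}.
\end{equation}
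Adding \eqref{first} and \eqref{second}, we find
$$\int\kappa\ \le\ N\ \le\ \int\frac{\kappa+(3+b)p}{1+b}.$$
By the Cauchy-Schwarz inequality, the squares of the two outer integrals are at most
$$I\int1\qquad\text{and}\qquad I\int\frac{1+\frac13b(3+b)^2}{(1+b)^2}$$
respectively. Both are less than $IV$, because $b\not\equiv0$ and $1+\frac13b(3+b)^2<(1+b)^3$ wherever $b>0$. Hence $N^2<IV$.
\end{proof}

\section{Isosceles Hopf surfaces}
In this section, we show how to recognize the non-K\"ahler examples. Let $\sigma=\operatorname{diag}(\mu_1,\mu_2)$ with $0<|\mu_1|=|\mu_2|=r<1$, and let $M_\sigma=(\mathbb C^2\setminus\{0\})/\langle\sigma\rangle$. Let $g_0$ be the Euclidean metric. Following \cite{CZ}, a metric on $M_\sigma$ is \textbf{admissible} if it is a positive constant multiple of $g_0/\xi_A$, where
$$\xi_A=|z|^2+z^\top Az+\overline{z^\top Az},\qquad A=A^\top,$$
is positive definite and $\xi_A\circ\sigma=r^2\xi_A$. In terms of matrices, these conditions are $A\bar A<\frac14I_2$ and $\sigma A\sigma=r^2A$. An \textbf{isosceles Hopf surface with an admissible metric} is a Hermitian surface which has such an $M_\sigma$ as a finite unramified cover.

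\begin{remk}
The finite cover is implicit in \cite{CN} and explicit in \cite{CZ2} (see also \cite{CL}). It has to be allowed in Theorem \ref{main}, since the curvature hypothesis passes to quotients such as $(\mathbb C^2\setminus\{0\})/\langle\frac12,-1\rangle$.
\end{remk}

\begin{prop}\label{hopf}
Let $(M,g)$ be a compact Hermitian surface whose Lee form is not exact. Suppose that $\xi$ is a positive function on the universal cover $\widetilde M$ such that $h=\xi g$ is a flat K\"ahler metric and $\ii\pa\bp\xi=m\,\omega_h$ for a constant $m>0$. Then $(M,g)$ is an isosceles Hopf surface with an admissible metric.
\end{prop}
\begin{proof}
Integrating a parallel unitary coframe of $h$, we get a holomorphic map $z:\widetilde M\to\mathbb C^2$ with $z^*g_0=h$, which we use as local coordinates. Since $d\log\xi=-\theta$, each deck transformation $\tau$ multiplies $\xi$ and $h$ by the same constant. Thus
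\begin{equation}\label{deck}
\xi\circ\tau=r^2\xi,\qquad z\circ\tau=rUz+v,
\end{equation}
where $r>0$, $U\in U(2)$ and $v\in\mathbb C^2$ depend on $\tau$. As $\theta$ is not exact, some deck transformation $\sigma$ has $r<1$. We take the fixed point of its affine map as the origin and diagonalize its unitary part.

Since $\xi_{i\bar j}=m\de_{ij}$, the derivatives $\xi_{ij}$ are holomorphic. By \eqref{deck}, the plurisubharmonic function $\sum|\xi_{ij}|^2$ descends to $M$. So it is constant, and its Laplacian $\sum|\xi_{ijk}|^2$ vanishes. Hence $\xi=q\circ z$ for a real polynomial $q$ of degree two, and
\begin{equation}\label{q}
q(rUz+v)=r^2q(z)
\end{equation}
for every $\tau$. For $\tau=\sigma$, the constant term $q_0$ and the linear term $q_1$ satisfy $q_0=r^2q_0$ and $r\|q_1\|=r^2\|q_1\|$, so they vanish. Thus $q=m\xi_A$ for a symmetric matrix $A$. For general $\tau$, \eqref{q} now says that $U$ preserves $q$ and that $v$ lies in the kernel of the real symmetric matrix of $q$.

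We claim that $q$ is positive definite. Let $\Pi$ be the orthogonal projection of $\mathbb R^4$ onto the sum of the positive eigenspaces of $q$, and let $n$ be its rank. We have $\Pi U=U\Pi$ and $\Pi v=0$, so the vector field $E=\Pi z$ descends to $M$. The volume form of $g$ is $q^{-2}$ times the Euclidean one, and $q(\Pi z)\ge q(z)>0$ on $\widetilde M$. Therefore
$$\operatorname{div}_gE=n-4\,\frac{q(\Pi z)}{q(z)}\le n-4 .$$
Integration over $M$ gives $n=4$, as claimed.

Now $z$ is a local isometry from the complete manifold $(\widetilde M,g)$ to $(\mathbb C^2\setminus\{0\},g_0/q)$. So it is a covering map, and it is biholomorphic because the target is simply connected. Thus $M_\sigma$ covers $M$ and the lifted metric is admissible. The cover is finite since $M_\sigma$ is compact.
\end{proof}

\section{Proof of the theorem}
In this section, we prove Theorem \ref{main} and Corollary \ref{cor}. Assume that $H^D$ is a function $c$ on $M$ and that $g$ is not K\"ahler.

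\smallskip
We first show that \emph{$\theta$ is exact if $M$ is projective, and $\kappa=0$, $\psi=0$ otherwise}. If $M$ is projective and $\theta$ is not exact, then \eqref{sig} and Proposition \ref{ineq} give $c_1^2>2c_2$ and $c_1^2>3c_2$, contrary to Theorem \ref{geo}. If $M$ is not projective, then $c_1^2\le2c_2$ by Theorem \ref{geo}, so $I=0$ by \eqref{sig}.

In both cases $\psi=0$, so $F=0$ and $d\theta=0$ by \eqref{basic}. Write $\theta=du$ on $\widetilde M$. Then $h=e^{-u}g$ is K\"ahler, $\eta=\pa u$ and $Q=\ii\pa\bp u$. Equation \eqref{ric} becomes
\begin{equation}\label{key}
d\big(\ii\,e^{-au}\bp u\big)=e^{-au}(\trho_0-\la\omega).
\end{equation}

\smallskip
Next, we show that $\trho_0=0$. The form $\trho=\rho-2\ii\,d\eta$ is closed and represents $2\pi c_1$. So $4\pi^2c_1^2=\int(\kappa^2/2-|\trho_0|^2)$, and \eqref{sig} gives
$$\int|\trho_0|^2=8\pi^2(c_1^2-3c_2).$$
Suppose that this is positive. By Theorem \ref{geo}, $M$ is projective and $c_1^2\le2c_2$. So $u$ is a function on $M$, $\kappa=0$, and $\trho_0=\trho$ is closed. Wedging \eqref{key} with $\trho_0$ and integrating, we get $\int e^{-au}|\trho_0|^2=0$, a contradiction.

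\smallskip
Last, we solve \eqref{key}. Its right side is now $-m\,\omega_h$ with $m=\la e^{(1-a)u}$. Applying $d$ gives $dm\wedge\omega_h=0$, so $m$ is constant. By \eqref{basic} we have $\int\tr Q=-\int|\eta|^2$, so the trace of \eqref{ric} yields
\begin{equation}\label{mean}
2\int\la=(1+a)\int|\eta|^2>0 .
\end{equation}
Hence $m>0$ and $\la>0$. If $\theta$ were exact on $M$, then by \eqref{key} $\omega_h$ would be an exact K\"ahler form on $M$, which is impossible. But $(a-1)\theta=d\log\la$ is exact on $M$. Therefore $a=1$, that is,
$$(1-t+ts)^2+s^2=4 .$$
Since $\theta$ is not exact, the first step gives $\kappa=0$. So $\trho=0$, and $h$ is flat by the last assertion of Proposition \ref{cw}. For $\xi=e^{-u}$, equation \eqref{key} reads $\ii\pa\bp\xi=m\,\omega_h$. Proposition \ref{hopf} now completes the proof of Theorem \ref{main}.

With $a=1$ and $\kappa=0$ we have $\la=c+|\eta|^2$, so \eqref{mean} says that $\int c=0$. This proves Corollary \ref{cor}. \qed

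\begin{thebibliography}{99}
\bibitem{ADM} V. Apostolov, J. Davidov and O. Mu\v{s}karov, \emph{Compact self-dual Hermitian surfaces}, Trans. Amer. Math. Soc. 348 (1996), 3051--3063.
\bibitem{BG} A. Balas and P. Gauduchon, \emph{Any Hermitian metric of constant non-positive (Hermitian) holomorphic sectional curvature on a compact complex surface is K\"ahler}, Math. Z. 190 (1985), 39--43.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{C} B.-Y. Chen, \emph{Some topological obstructions to Bochner-Kaehler metrics and their applications}, J. Differential Geom. 13 (1978), 547--558.
\bibitem{CN} H. Chen and X. Nie, \emph{Compact Hermitian surfaces with pointwise constant Gauduchon holomorphic sectional curvature}, arXiv:2201.13083.
\bibitem{CL} S. Chen and J. Li, \emph{Compact balanced threefolds and LCK manifolds with constant holomorphic sectional curvature}, arXiv:2608.05598.
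\bibitem{CZ} S. Chen and F. Zheng, \emph{On Strominger space forms}, J. Geom. Anal. 32 (2022); arXiv:2111.07108.
\bibitem{CZ2} S. Chen and F. Zheng, \emph{Locally conformally K\"ahler manifolds with constant Levi-Civita or Bismut holomorphic sectional curvature}, arXiv:2608.01893.
\bibitem{G1} P. Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris S\'er. A 285 (1977), 387--390.
\bibitem{G2} P. Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) 11 (1997), 257--288.
\bibitem{Gu} M. Gursky, \emph{The Weyl functional, de Rham cohomology, and K\"ahler-Einstein metrics}, Ann. of Math. 148 (1998), 315--337.
\bibitem{HW} Z. Huang and X. Wan, \emph{Compact locally conformal K\"ahler manifolds with constant Chern holomorphic sectional curvature}, arXiv:2606.24425.
\bibitem{L} C. LeBrun, \emph{Weyl curvature, del Pezzo surfaces, and almost-K\"ahler geometry}, J. Geom. Anal. 25 (2015); arXiv:1310.0848.
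\bibitem{ZZ} Q. Zhao and F. Zheng, \emph{On Gauduchon K\"ahler-like manifolds}, J. Geom. Anal. 32 (2022).
\end{thebibliography}

\end{document}
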